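\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ind}{\operatorname{Index}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
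\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\title{Modular index theory for arbitrary flows and KMS weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carey, Neshveyev, Nest and Rennie attached an index theory to a KMS weight for a circle action. We extend it to every one-parameter automorphism group, with no assumption on spectral subspaces. The equivariant spectral flow becomes a compactly supported measure on the line, and is given by a Kasparov product on a mapping cone. We prove that the twisted residue cochain always has a residue. This residue is a twisted cyclic cocycle, and it computes the index of every $K$-theory class and every modular partial isometry. In the crossed product by the flow the eta correction vanishes and the formula is local. For circle actions we also identify the Atiyah--Patodi--Singer class of the mapping cone with the class of a Toeplitz extension. Examples show that the half plane of meromorphic continuation is optimal, and that the fixed point algebra cannot in general serve as the coefficient algebra.
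\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A $C^*$-algebra without traces may still have KMS states, and one can try to measure indices with these instead. This was first done for the Cuntz algebras \cite{CPR2} and for $SU_q(2)$ \cite{CRT}. Carey, Neshveyev, Nest and Rennie \cite{CNNR} then developed a general theory for a KMS weight of a circle action. They defined an equivariant spectral flow on the equivariant $K$-theory of a mapping cone and interpreted it as a Kasparov product. They also computed one of its values by a residue formula containing an eta term.

The results of \cite{CNNR} are subject to four restrictions. First, the action is periodic. Second, the Kasparov product requires the spectral subspace assumption (SSA), and it is worked out only for partial isometries whose homogeneous components are partial isometries. Third, the residue formula is proved for modular partial isometries rather than for all $K$-theory classes. Fourth, unless the spectral subspaces are full, the residue cochain is only shown to be a function valued cocycle modulo holomorphic functions. The existence of its residue is not established.

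Since then Kaad \cite{Ka} and Rennie, Sitarz and Yamashita \cite{RSY} have constructed Chern characters of modular Fredholm modules, and Kaad applied his construction to circle actions. Rennie and Senior \cite{RS} constructed a twisted resolvent cocycle for modular spectral triples. For nonperiodic flows, Goffeng, Rennie and Usachev \cite[Section 3.3]{GRU} point out the lack of a local index formula in twisted cyclic theory, even when the flow factors through a torus. In this paper we remove all four restrictions.

\subsection{Summary of results}
Throughout, $A$ is a $C^*$-algebra and $\s$ is a \emph{flow} on $A$, that is, a strongly continuous one-parameter automorphism group. We write $F$ for the fixed point algebra, $A^\sim$ for $A$ with a unit adjoined, and
$$M=M(F,A)=\{m\in C_0([0,\infty),A): m(0)\in F\}$$
for the mapping cone. We fix a faithful KMS$_\beta$ weight $\phi$, $\beta\in\R$, and put $\tau=\phi|_F$. The algebra $\A$ consists of the elements of $\dom(\phi)$ with compact Arveson spectrum. Whenever a $KK$-group appears, $A$ is assumed separable. For a circle action $A_k$ is the $k$-th spectral subspace, and the SSA says that every ideal $\overline{A_kA_k^*}$ is complemented in $F$.

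We make two changes to the framework of \cite{CNNR}. The first concerns the operator. There $\D$ is the generator of the circle action on the GNS space, and is affiliated with the basic construction $(\cn,\Tr_\phi)$ for $F\subset A$. We call this the \emph{GNS triple}. For a general flow we use the \emph{dual triple}, in which $\cn=\pi_\phi(A)''\rtimes_\s\R$ and $\D$ generates the canonical unitaries. Both are \emph{admissible triples} $(\cn,\Tr,\D)$ in the sense of Definition \ref{def:adm}, and we carry out the analysis for all admissible triples at once. In each case we put
$$P=1_{[0,\infty)}(\D),\qquad \phi_\D=\Tr(e^{-\beta\D/2}\,\cdot\,e^{-\beta\D/2}).$$

The second change concerns equivariance. Finite dimensional representations of $\T$ are replaced by self-adjoint matrices $h$ over $F^\sim$. We let $M^h$ be the fixed point algebra of $\Ad e^{ith}\circ\s_t$ on the corresponding matrix algebra over $M$. For a circle action, the scalar matrices $h$ with integer spectrum already account for all of $K_0^\T(M)$. Laurent polynomials in the basic character $\chi$ are replaced by compactly supported measures on $\R$, with $\chi^n$ corresponding to the point mass at $n$. Evaluation at $\chi=e^{-z}$ becomes the Laplace transform $\hat\mu(z)=\int e^{-zx}d\mu(x)$.

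\subsection{The theorems}
We begin with circle actions, where the SSA can be dropped at the price of changing the coefficient algebra.

\begin{thm}\label{thm:A}
Let $\s$ be any circle action.

(i) There is a class $[\hat\D_u]\in KK_0^\T(M,A\rtimes\T)$, independent of $\phi$, such that the equivariant spectral flow of \cite{CNNR} equals the composition
$$K_0^\T(M)\xrightarrow{-\Ind_{\hat\D_u}}K_0(A\rtimes\T)[\chi,\chi^{-1}]\xrightarrow{(\Tr_\phi)_*}\R[\chi,\chi^{-1}].$$

(ii) If the SSA holds, this composition equals $-\tau_*\circ\Ind_{\hat\D}$ on all of $K_0^\T(M)$, where $[\hat\D]\in KK_0^\T(M,F)$ is the Atiyah--Patodi--Singer class of \cite{CPR1,CNNR}. Moreover $[\hat\D]$ is the class of the Toeplitz extension of $M$.

(iii) Without the SSA, the coefficients of the equivariant spectral flow need not lie in $\tau_*(K_0(F))$.
\end{thm}

The last assertion of (ii) confirms an expectation stated after \cite[Theorem 2.12]{CNNR}.

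For the remaining theorems the flow is arbitrary. A partial isometry $v$ over $A^\sim$ is \emph{modular} if $v\s_t(v^*)$ and $v^*\s_t(v)$ are $\s$-invariant for all $t$. The group $K_1(A,\s)$ is generated by homotopy classes of these, with direct sum as addition and with invariant partial isometries set equal to zero \cite[Definition 4.2]{CNNR}.

\begin{thm}\label{thm:B}
For every admissible triple and every $h$ there is a homomorphism $sf$ from $K_0(M^h)$ to the compactly supported real measures on $\R$, given by a Kasparov product followed by traces. It extends the equivariant spectral flow of \cite{CNNR}.

For every modular partial isometry $v$ the spectral flow $sf_{\phi_\D}(vv^*\D,v\D v^*)$ is defined and depends only on $[v]\in K_1(A,\s)$. It is the value at $\beta$ of the Laplace transform of the equivariant spectral flow of a cycle associated with $v$.
\end{thm}

Our main result concerns the cochain of \cite[Theorem 1.4]{CNNR}, which for $\Re(r)>1$ is
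\begin{multline*}
\psi^r(a_0,a_1)=\phi_\D\big(a_0[\D,a_1](1+\D^2)^{-r}\big)\\
+\frac12\int_1^\infty\phi_\D\big((\s_{-i\beta}(a_1)a_0-a_0a_1)\D(1+s\D^2)^{-r}\big)s^{-1/2}ds .
\end{multline*}

\begin{thm}\label{thm:C}
Consider the dual triple of any flow, or the GNS triple of any circle action.

(i) For all $a_0,a_1\in\A$ the function $\psi^r(a_0,a_1)$ continues meromorphically to $\Re(r)>0$. Its only possible singularity there is a simple pole at $r=1/2$. The residue $\psi$ is a $\s_{-i\beta}$-twisted cyclic cocycle, namely
$$\psi(a_0,a_1)=\phi_\D(a_0[P,a_1]).$$

(ii) Extend $\psi$ by zero on invariant arguments. Every class in $K_0(M^h)$, and for a circle action every class in $K_0^\T(M)$, has a representative $v$ over $\A^\sim$, and
$$\widehat{sf([v])}(\beta)=\psi(e^{-\beta h}v,v^*).$$
For every modular partial isometry $v$ we have $sf_{\phi_\D}(vv^*\D,v\D v^*)=\psi(v,v^*)$.

(iii) There is a circle action satisfying the SSA for whose GNS triple neither term of $\psi^r$ has a residue at $1/2$, and $\psi^r$ has no meromorphic continuation to a neighbourhood of $0$.
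\end{thm}

Corollary \ref{cor:index} gives a residue formula on the whole line $\Re(z)=\beta$, and so determines the entire equivariant spectral flow. In the dual triple the formula obtained in \cite{CNNR} for full spectral subspaces holds unconditionally.

\begin{thm}\label{thm:D}
For the dual triple of any flow the eta term of $\psi^r$ vanishes on $\A$, and $\psi(a_0,a_1)=\phi(a_0[\D,a_1])$. With $v$ as in the two parts of Theorem \ref{thm:C}(ii), we have respectively
$$\widehat{sf([v])}(\beta)=\phi(e^{-\beta h}v[\D,v^*]),\qquad sf_{\phi_\D}(vv^*\D,v\D v^*)=\phi(v[\D,v^*]).$$
\end{thm}

The one remaining side condition, modularity, cannot be removed: by Proposition \ref{prop:critical} the modular unitaries are exactly the critical points of $u\mapsto\phi(u[\D,u^*])$. When the spectral subspaces of a circle action are not full, the GNS and dual triples can give different invariants (Example 2).

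Several ingredients are due to others. For an invariant trace the dual triple is the setting of the index theorems of Lesch \cite{Le} and Phillips and Raeburn \cite{PR}; see also \cite{An}. The odd Kasparov module with coefficients in $A\rtimes\T$ is studied by Wahl \cite{W}. Mapping cones and extension classes are compared for Cuntz--Pimsner algebras in \cite{AR}. The cocycle $\phi_\D(a_0[P,a_1])$ is a Chern character of the kind considered in \cite{Ka,RSY}, and Kaad's twisted index pairing is a precursor of our pairing with the weight $e^{-\beta h}$.

\section{Equivariant $KK$ classes for a general circle action}\label{sec:KK}

\subsection{The Toeplitz class of a mapping cone}
In this subsection $G$ is $\T$ or the trivial group, and $F\subset A$ is any inclusion of separable $G$-algebras. By Putnam \cite{Put}, in the equivariant form of \cite[Section 2.2]{CNNR}, the elements of $K_0^G(M(F,A))$ are the stable homotopy classes $[v]$ of invariant partial isometries $v\in A^\sim\otimes\B(\HH_U)$ with $v^*v,vv^*\in F^\sim\otimes\B(\HH_U)$. Here $U$ is a finite dimensional unitary representation of $G$. As in \cite{CNNR}, evaluation at $0$ sends $[v]$ to $[v^*v]-[vv^*]$.

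Let $B$ be a separable $C^*$-algebra with trivial action, and $Y$ a countably generated equivariant Hilbert $B$-module with a left action of $A$. Let $P$ be an invariant projection on $Y$ which commutes with $F$, and commutes with $A$ modulo the compact endomorphisms $\K$. Then
$$PvP\colon v^*vP(Y\otimes\HH_U)\to vv^*P(Y\otimes\HH_U)$$
is invertible modulo compacts, and has an index in $K_0^G(B)$.

Since $[P,m(0)]=0$ for $m\in M$, the pair $(C_0((0,\infty))\otimes Y,2P-1)$ is an odd Kasparov $M$-$C_0((0,\infty))\otimes B$-module. Its product with a generator of $KK_1(C_0((0,\infty)),\C)$ is a class $[\tilde P]\in KK_0^G(M,B)$. This is the class of the Toeplitz extension of $M$ considered in \cite{CNNR}.

\begin{lemma}\label{lem:toep}
For one choice of the generator, independent of all the data, we have $[v]\otimes_M[\tilde P]=-\Ind(PvP)$ for every $v$.
\end{lemma}

\begin{proof}
Put $\K_P=P\K P$ and
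$$\cT=\{(T,a)\in P\End_B(Y)P\oplus A: T-PaP\in\K_P\}.$$
This algebra contains $F$ through $f\mapsto(Pf,f)$. Let $C_\pi$ be the mapping cone of the quotient map $\pi\colon\cT\to A$. Write $S$ and $C$ for tensoring with $C_0((0,\infty))$ and $C_0([0,\infty))$. We have a commutative diagram with exact rows
$$\begin{CD}
0@>>>S\K_P@>>>M(F,\cT)@>>>M(F,A)@>>>0\\
@.@|@VVV@VV\alpha V\\
0@>>>S\K_P@>>>C\cT@>>>C_\pi@>>>0\\
@.@|@AAA@AA\varepsilon A\\
0@>>>S\K_P@>>>C\K_P@>>>\K_P@>>>0.
\end{CD}$$
The top row is the extension defined by our odd module, so the product with that module is its boundary map. The boundary map of the bottom row is the Bott isomorphism, and $\varepsilon_*$ is the excision isomorphism. Hence, up to a universal sign, the product with $[\tilde P]$ is $\varepsilon_*^{-1}\alpha_*$ followed by $K_0^G(\K_P)\to K_0^G(B)$.

Now $K_0^G(C_\pi)$ is the relative $K$-group of $\pi$, and $\alpha_*[v]$ is the class of the relative cycle $(Pv^*v,Pvv^*,PvP)$. Excision takes this cycle to the index of $PvP$; see \cite[Section 4.3]{HR}.
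\end{proof}

We use this generator from now on.

\subsection{The Atiyah--Patodi--Singer class}
Let $\s$ be a circle action, with $F$ again its fixed point algebra. Suppose that $\T$ acts on $Y$ by $e^{it\D}$, where $\D=\sum_kk\Phi_k$, and that $a\Phi_k\in\K$ for all $a\in A$ and $k\in\Z$. Put $P=\sum_{k\ge0}\Phi_k$. For $a\in A_j$ the commutator $[P,a]$ is a finite sum of operators $\pm a\Phi_k$, so the previous subsection applies. There are two cases of interest.

(a) $Y=B=A\rtimes\T$, with $e^{it\D}$ the canonical unitary multipliers. Here $a\Phi_k\in A\rtimes\T=\K$ for every circle action.

(b) $B=F$, and $Y=X$ is the completion of $A$ for the $F$-valued inner product defined by averaging. Here the compactness condition is equivalent to the SSA \cite[Lemma 2.4]{CNNR}.

On $L^2([0,\infty))\otimes\C^2\otimes Y$ consider $\hat\D=\bigoplus_k\hat\D_k\otimes\Phi_k$, where
$$\hat\D_k=\begin{pmatrix}0&-\p_t+k\\ \p_t+k&0\end{pmatrix}.$$
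The domain of $\hat\D_k$ consists of the $H^1$-functions $\xi=(\xi_1,\xi_2)$ with $\xi_1(0)=0$ if $k\ge0$, and $\xi_2(0)=0$ if $k<0$. Each $\hat\D_k$ is self-adjoint, so $\hat\D$ is self-adjoint and regular. Integration by parts gives
$$\|\hat\D_k\xi\|^2=\|\xi'\|^2+k^2\|\xi\|^2+|k|\,|\xi(0)|^2 .$$

The elements $c\otimes a$, with $c\in C_c^\infty([0,\infty))$, $a\in A_j$, and $c(0)=0$ unless $j=0$, span a dense subalgebra of $M$. They preserve the domain of $\hat\D$ and have bounded commutators with it. In the sum
$$(c\otimes a)(\hat\D\pm i)^{-1}=\sum_kc(\hat\D_k\pm i)^{-1}\otimes a\Phi_k$$
the terms are compact, have orthogonal initial spaces, and tend to zero in norm. So we obtain a class in $KK_0^\T(M,B)$.

In case (a) we denote this class by $[\hat\D_u]$. In case (b) it is the class $[\hat\D]$ of \cite{CPR1,CNNR}. The module used there has an extra summand of values at infinity, on which $M$ acts by zero and which does not affect the class.

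\begin{thm}\label{thm:APS}
The class of $\hat\D$ equals $[\tilde P]$. In particular $\Ind_{\hat\D}[v]=-\Ind(PvP)$ for every $[v]\in K_0^\T(M)$.
\end{thm}

\begin{proof}
Write $V(T)=T(1+T^2)^{-1/2}$ and
$$\gamma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \D_\R=\begin{pmatrix}0&-\p_t\\ \p_t&0\end{pmatrix}\ \text{ on }L^2(\R)\otimes\C^2 .$$
The generator of $KK_1(C_0((0,\infty)),\C)$ is represented, up to sign, by $-i\p_t$ on $L^2(\R)$. By the Connes--Skandalis criterion \cite[Appendix A]{CS}, $V(\hat\D)$ represents $[\tilde P]$ up to a universal sign provided that two conditions hold: $V(\hat\D)$ is a $V(\D_\R)$-connection, and its anticommutator with $\Gamma=\gamma\otimes(2P-1)$ is positive.

It is enough to test the connection condition on $c\otimes y$ with $c\in C_c^\infty((0,\infty))$ and $y\in\Phi_kY$. The map $B\to Y$, $b\mapsto yb$, is compact, so we need only that $V(\hat\D_k)c-cV(\D_\R)$ is compact. Multiplication by such functions $c$ maps the domain of either operator into that of the other. Moreover $\hat\D_kc-c\D_\R$ is bounded, and both operators have locally compact resolvent. Thus $\hat\D_k\oplus\D_\R$ is an unbounded Kasparov module for $\Mat_2(C_0((0,\infty)))$, and the claim follows from the Baaj--Julg theorem \cite{BJ}.

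On the $k$-th summand $\Gamma$ acts as $\Gamma_k=\gamma$ if $k\ge0$ and as $\Gamma_k=-\gamma$ if $k<0$. For $\xi\in\dom\hat\D_k$ we have
$$2\Re\langle\hat\D_k\xi,\gamma\xi\rangle=2k\|\xi\|^2+|\xi_2(0)|^2-|\xi_1(0)|^2 .$$
The boundary conditions therefore give $\Re\langle\hat\D_k\xi,\Gamma_k\xi\rangle\ge0$. Take $\xi=(\hat\D_k\pm i\mu)^{-1}\zeta$ with $\mu>0$. Since $\langle\xi,\Gamma_k\xi\rangle$ is real, we get $\Re\langle\zeta,\Gamma_k(\hat\D_k\pm i\mu)^{-1}\zeta\rangle\ge0$. Averaging over the two signs,
$$\Re\langle\zeta,\Gamma_k\hat\D_k(\hat\D_k^2+\mu^2)^{-1}\zeta\rangle\ge0 .$$
The strongly convergent formula $V(T)=\frac2\pi\int_0^\infty T(1+\lambda^2+T^2)^{-1}d\lambda$ now shows that $\Gamma_kV(\hat\D_k)+V(\hat\D_k)\Gamma_k\ge0$, as required.

The sign can be read off from one example, ignoring equivariance. Take $A=\Mat_2(\C)$, $Y=\C^2$, $\D=\diag(1,-1)$ and $v=e_{12}$, so that $\Ind(PvP)=-1$. Then $[v]=[\ell]-[e_{11}]$, where $\ell(t)$ is the projection onto $\C(te_1+e_2)$. Compressing $\p_t+\D$ by $\ell$ gives $\p_t+\frac{t^2-1}{t^2+1}$ with no boundary condition, which has index $1$. Compressing by $e_{11}$ gives $\p_t+1$ with the Dirichlet condition, which has index $0$. Comparison with Lemma \ref{lem:toep} shows that the sign is $+$.
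\end{proof}

\section{The equivariant spectral flow of a flow}\label{sec:sf}

\subsection{Admissible triples}
From now on $\s$ is an arbitrary flow. We use the following standard facts about KMS weights \cite{Ku}, \cite[Chapter VIII]{T}. The weight and the flow extend to $\pi_\phi(A)''$. The extended weight, still written $\phi$, is faithful, normal, semifinite and invariant, with modular group $\s_{-\beta t}$. The space $\dom(\phi)$ is a bimodule over the entire elements of $A^\sim$, and $\phi(ab)=\phi(\s_{-i\beta}(b)a)$ when $a\in\dom(\phi)$ and $b$ is entire.

By invariance and lower semicontinuity, $\dom(\phi)$ is stable under $a\mapsto\int k(t)\s_t(a)dt$ for $k\in L^1(\R)$. It follows that $\A$ is dense in $A$, and is stable under the generator of $\s$ and under $\s_z$ for $z\in\C$. It is a $*$-ideal in the algebra of elements of $A^\sim$ with compact spectrum. For a circle action it is the algebra $\A$ of \cite{CNNR}.

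\begin{defn}\label{def:adm}
An {\bf admissible triple} $(\cn,\Tr,\D)$ consists of a von Neumann algebra $\cn\supset A$, a faithful normal semifinite trace $\Tr$ on $\cn$, and a self-adjoint operator $\D$ affiliated with $\cn$, with the following properties. First, $\s_t(a)=e^{it\D}ae^{-it\D}$ for $a\in A$. Second, with $E_n=1_{[n,n+1)}(\D)$, there is a constant $c$ such that
$$\Tr(E_na^*aE_n)\le c\,e^{\beta n}\phi(a^*a)\qquad(a\in A,\ n\in\Z).$$
\end{defn}

For a circle action let $\cn=\End_F(X)''$ act on the GNS space, with the trace $\Tr_\phi$ of \cite[Lemma 3.2]{CNNR}. This trace satisfies $\Tr_\phi(\Theta_{x,x})=\phi(x^*x)$ on rank one endomorphisms. For $f\in F_+$ one has $\Tr_\phi(f\Phi_0)=\phi(f)$ and $\Tr_\phi(f\Phi_n)\le e^{\beta n}\phi(f)$ \cite[Lemma 3.3]{CNNR}. Since $\Phi_na^*a\Phi_n$ depends only on the invariant part of $a^*a$, the {\bf GNS triple} $(\cn,\Tr_\phi,\D)$ is admissible.

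For a general flow put $\cn=\pi_\phi(A)''\rtimes_\s\R$, and let $e^{it\D}$ be the canonical unitaries. They form a multiple of the regular representation, so $\ker\D=0$. The dual action $\hat\s_s$ fixes $\pi_\phi(A)''$ and sends $\D$ to $\D+s$. The dual weight $\hat\phi=\phi\circ\int\hat\s_s\,ds$ has modular group $\Ad e^{-i\beta t\D}$ \cite[Chapter X]{T}. By the Pedersen--Takesaki theorem there is a faithful normal semifinite trace $\Tr$ with $\hat\phi=\phi_\D$. This defines the {\bf dual triple}.

\begin{lemma}\label{lem:dual}
The dual triple is admissible. For positive $b\in\pi_\phi(A)''$ and nonzero $g\in L^2(\R)\cap L^\infty(\R)$ we have
\begin{equation}\label{eq:dual}
\phi_\D\big(g(\D)^*b\,g(\D)\big)=\phi(b)\int_\R|g(x)|^2dx .
\end{equation}
\end{lemma}

\begin{proof}
Write $g(x)=\int\check g(t)e^{itx}dt$. Plancherel's theorem for the functions $s\mapsto b^{1/2}g(\D+s)\xi$ gives
$$\int g(\D+s)^*b\,g(\D+s)\,ds=2\pi\int|\check g(t)|^2\s_{-t}(b)\,dt .$$
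Applying the normal invariant weight $\phi$ yields \eqref{eq:dual}. Admissibility is the case $g(x)=e^{\beta x/2}1_{[n,n+1)}(x)$.
\end{proof}

\subsection{Summable operators}
Fix an admissible triple. We pass to matrices by tensoring $\Tr$ and $\phi$ with the matrix trace $\tr$, and we usually suppress the matrix size.

Let $\cM$ be the algebra of operators in $\cn$ commuting with $\D$. On it $\phi_\D$ is a normal trace. Let $\B$ be the $*$-algebra of $T\in\cn$ for which there is $R$ with $E_mTE_n=0$ whenever $|m-n|>R$. It contains $\cM$ and all elements of $A^\sim$ with compact spectrum. Put
$$\LL=\{T\in\B:\ \sup_ne^{-\beta n}\|TE_n\|_1<\infty\},$$
where $\|\cdot\|_1$ is the trace norm of $\Tr$.

Operators in $\B$ have only finitely many nonzero block diagonals. Estimating block by block, we see that $\LL$ is a $*$-ideal of $\B$, and that both algebras are stable under $[\D,\cdot\,]$ and $\s_z=\Ad e^{iz\D}$. Admissibility and the inequality $\|E_ma^*bE_n\|_1\le\|aE_m\|_2\|bE_n\|_2$ show that $\A\subset\LL$. For $T\in\cM+\LL$ the commutator $[P,T]$ has finitely many nonzero blocks and is of trace class.

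Let $h\in\Mat_N(F^\sim)$ be self-adjoint. It commutes with $\D$. Denote by $\cM_h$ the algebra of operators in $\Mat_N(\cn)$ commuting with $\D+h$. It contains $P$, and the bounded Borel functions of $\D+h$ are central in it. Put
$$G_n=1_{[n-\|h\|,\,n+1+\|h\|]}(\D+h).$$
Then $E_n\le G_n$, which shows that $\cM_h\subset\B$. Also $G_n$ is dominated by the sum of the $E_m$ with $|m-n|\le2\|h\|+2$.

\begin{lemma}\label{lem:small}
Let $q\in\cM_h$ be a projection. If $\|q-qyq\|<1$ for some $y\in\LL$, then $q\in\LL$.
\end{lemma}

\begin{proof}
Put $q_n=qG_n$. The operator $q_nyq_n$ is invertible in the corner determined by $q_n$, and its inverse has norm at most $c=(1-\|q-qyq\|)^{-1}$. Hence
$$\|qE_n\|_1\le\Tr(q_n)\le c\,\|yG_n\|_1=O(e^{\beta n}).\qedhere$$
\end{proof}

Let $A^h=\Mat_N(A)\cap\cM_h$, which is the fixed point algebra of $\Ad e^{ith}\circ\s_t$. Put $F^h=A^h\cap\Mat_N(F)$ and $\A^h=A^h\cap\Mat_N(\A)$. Then $M^h=M(F^h,A^h)$.

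\begin{lemma}\label{lem:rep}
Every class in $K_0(M^h)$ has a representative $v=e+a$, where $e$ is a scalar projection and $a$ is a matrix over $\A^h$.
\end{lemma}

\begin{proof}
Elements of $A^h$ have compact spectrum, so $\A^h$ is an ideal of $A^h$. Let $x\in A^h$ be positive and let $\epsilon>0$. We work in the dual triple. Put $q=1_{(\epsilon,\infty)}(x)$, and choose $y$ over $\A$ with $\|x-y\|<\epsilon$. The operator $qx^{-1}$ lies in $\cM_h$ and has norm at most $1/\epsilon$. So Lemma \ref{lem:small} applies to $q$ and $qx^{-1}y\in\LL$, and gives $q\in\LL$. By \eqref{eq:dual} we get $\phi(q)<\infty$, whence $(x-\epsilon)_+\in\A^h$. Thus $\A^h$ and $\A^h\cap F^h$ are dense ideals of $A^h$ and $F^h$. In particular, matrix algebras over their unitizations are stable under holomorphic functional calculus.

Given any representative $w$, choose projections $p,q$ over $(\A^h\cap F^h)^\sim$ close to $w^*w,ww^*$, and $x$ over $(\A^h)^\sim$ close to $w$. Then $qxp(px^*qxp+1-p)^{-1/2}$ is a partial isometry over $(\A^h)^\sim$ with source $p$ and range $q$. It is close to $w$, and so has the same class \cite{Put}. Multiplying by a scalar unitary, we can make its scalar part a projection.
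\end{proof}

\subsection{The spectral flow measure}
A {\bf cycle} is a pair $(v,h)$, where $h$ is as above and $v\in\Mat_N(A^\sim)\cap\cM_h$ is a partial isometry with $v^*v,vv^*\in\Mat_N(F^\sim)$. It is {\bf summable} if $v\in\cM+\LL$. A representative of a class in $K_0(M^h)$ is a cycle for a multiple of $h$, and the representatives of Lemma \ref{lem:rep} are summable.

Let $J_h$ be the norm closure of the trace class operators in $\cM_h$. If $a\in\Mat_N(A^\sim)\cap\cM_h$, then $[P,a]$ is a norm limit of trace class operators, because $\A$ is dense in $A$. So the spectral projections of $|[P,a]|$ away from zero have finite trace. They belong to $\cM_h$, and hence $[P,a]\in J_h$.

For a cycle $(v,h)$ consider the difference of projections
$$v[P,v^*]=vPv^*-vv^*P\in J_h ,$$
and let $K_\pm$ be its eigenprojections for the eigenvalues $\pm1$. They have finite trace. The kernel projection of $PvP\colon v^*vP\to vv^*P$ is $v^*K_+v$, and the cokernel projection is $K_-$. Thus the index of $PvP$ in $K_0(J_h)$ is $[K_+]-[K_-]$; see \cite[Section 2]{KNR}.

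\begin{defn}
The {\bf equivariant spectral flow} of $(v,h)$ is the finite real measure
$$sf(v,h)(I)=\Tr\big(1_I(\D+h)(K_+-K_-)\big),\qquad I\subset\R\ \text{Borel}.$$
\end{defn}

We have $P=1$ where $\D+h>\|h\|$, and $P=0$ where $\D+h<-\|h\|$. So this measure is supported in $[-\|h\|,\|h\|]$. Replacing $h$ by $h+c$, $c\in\R$, translates it by $c$. This is why homotopies must keep $h$ fixed.

\begin{prop}\label{prop:sf}
(i) The measure $sf(v,h)$ defines a homomorphism on $K_0(M^h)$. For separable $A$ there are a separable $C^*$-algebra $B_h\subset J_h$ and a class $[\tilde P_h]\in KK_0(M^h,B_h)$ such that $sf([v])(I)$ is the pairing of $-[v]\otimes[\tilde P_h]$ with the trace $\Tr(1_I(\D+h)\,\cdot\,)$.

(ii) If $(v,h)$ is summable and $g$ is a bounded Borel function of compact support, then
\begin{equation}\label{eq:trace}
\int g\;d\,sf(v,h)=\Tr\big(g(\D+h)\,v[P,v^*]\big).
\end{equation}

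(iii) If moreover $v=e+a$ with $e\in\cM\cap\cM_h$ normal and $a\in\LL$, then
\begin{equation}\label{eq:bdry}
\int g\;d\,sf(v,h)=\Tr\big(g(\D+h)P(v^*v-vv^*)\big).
\end{equation}
\end{prop}

\begin{proof}
(i) The index in $K_0(J_h)$ is additive and homotopy invariant, and it vanishes on projections. Each trace $\Tr(1_I(\D+h)\,\cdot\,)$ induces a homomorphism on $K_0(J_h)$. This gives the first claim. For the second, let $B_h$ be the closed ideal generated by $[P,A^h]$ in $C^*(1,P,A^h)$, and apply Lemma \ref{lem:toep} with $Y=B_h$.

(ii) We use the argument of Avron, Seiler and Simon \cite{ASS}. Put $T=vPv^*-vv^*P$ and $S=vPv^*+vv^*P-1$. Then $S^2+T^2=1$ and $ST=-TS$. Hence the kernel projection of $S$ is $K_++K_-$, and $\sgn(S)\in\cM_h$ conjugates $T-(K_+-K_-)$ to its negative. Since $T$ is of trace class and $g(\D+h)$ is central in $\cM_h$, this part contributes nothing to the trace.

(iii) As $[e,Pe^*]=P[e,e^*]=0$, we have $vPv^*-Pv^*v=[a,Pv^*]+[e,Pa^*]$. The operator $g(\D+h)a$ is of trace class. So both commutators have trace zero after multiplication by $g(\D+h)$, and \eqref{eq:bdry} follows from \eqref{eq:trace}.
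\end{proof}

For a circle action, a finite dimensional representation $U$ has the form $U_t=e^{ith}$, with $h$ a scalar matrix having integer spectrum. The projection onto the $\chi^n$-homogeneous component is $Q_n=1_{\{n\}}(\D+h)$. By \cite[Lemma 3.6]{CNNR}, every class in $K_0^\T(M)$ has a representative $v$ over $\A^\sim$ with normal scalar part. On it \cite{CNNR} defines the coefficient of $\chi^n$ in the equivariant spectral flow to be
$$sf_n(v)=\Tr_\phi\big((v^*v-vv^*)Q_nP\big).$$
By \eqref{eq:bdry} this equals $sf(v,h)(\{n\})$ for the GNS triple. So the two definitions agree.

\begin{proof}[Proof of Theorem \ref{thm:A}(i),(ii)]
The covariant representation on $X$ defines a nondegenerate homomorphism $\rho\colon A\rtimes\T\to\End_F(X)\subset\cn$. Since $\A\subset\LL$, its range consists of $\Tr_\phi$-compact operators. So $\Tr_\phi$ induces a homomorphism $(\Tr_\phi)_*$ on $K_0(A\rtimes\T)$.

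By Theorem \ref{thm:APS}, the coefficient of $\chi^n$ in $-\Ind_{\hat\D_u}[v]$ is the index of $Q_nPvP$. By naturality of the index, $\rho$ takes it to $[Q_nK_+]-[Q_nK_-]$, whose trace is $sf_n(v)$. This proves (i).

Under the SSA the range of $\rho$ consists of compact endomorphisms, so $\rho$ defines $[\rho]\in KK_0(A\rtimes\T,F)$. From $(A\rtimes\T)\otimes_\rho X=X$ we get $[\hat\D_u]\otimes[\rho]=[\hat\D]$. The trace $\Tr_\phi$ on the compact endomorphisms is induced from $\tau$, so $(\Tr_\phi)_*=\tau_*\circ[\rho]$. Together with Theorem \ref{thm:APS} this proves (ii).
\end{proof}

\section{The modular index for a flow}\label{sec:mod}

\subsection{Modular partial isometries}
For a circle action, a modular partial isometry is a finite sum of homogeneous ones \cite[Lemma 4.4]{CNNR}. For a general flow it may have continuous spectrum, but it is still automatically summable.

\begin{lemma}\label{lem:mod}
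Let $v\in\Mat_N(A^\sim)$ be a modular partial isometry. There is a self-adjoint $b\in\Mat_N(F)$ such that $b=bvv^*$, $v^*bv\in\Mat_N(F)$ and $\s_t(v)=e^{itb}v$. In any admissible triple the support projection $p$ of $b$ lies in $\LL$, and
$$w_v=\begin{pmatrix}0&v\\0&0\end{pmatrix},\qquad h_v=\begin{pmatrix}0&0\\0&v^*bv\end{pmatrix}$$
form a summable cycle.
\end{lemma}

\begin{proof}
The projections $v^*v$ and $vv^*$ are invariant. So $u_t=\s_t(v)v^*$ is a unitary in $vv^*\Mat_N(F^\sim)vv^*$, with $\s_t(v)=u_tv$. Invariance of $u_s$ gives $u_{s+t}=u_su_t$. This group is norm continuous, and $u_t-vv^*\in\Mat_N(F)$. Hence $u_t=e^{itb}vv^*$ with $b=bvv^*$ over $F$. Differentiating $v^*\s_t(v)$ shows that $v^*bv$ is over $F$. Also $[\D,v]=bv$, so $v\in\B$ and $(w_v,h_v)$ is a cycle.

Choose a scalar matrix $c$ and $y$ over $\A$ with $\|v-c-y\|\le1/4$. As $R\to\infty$ the averages $\frac1R\int_0^R(v-\s_t(v))dt$ converge strongly to $pv$. Let $y'$ be a $\s$-weak cluster point of the corresponding averages of $y-\s_t(y)$. Then $\|pv-y'\|\le1/2$ and $y'\in\B$. By lower semicontinuity of the trace norm, $\|y'E_n\|_1\le2\|yE_n\|_1$, so $y'\in\LL$.

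Now $\|p-py'v^*p\|\le1/2$, and Lemma \ref{lem:small} with $h=0$ gives $p\in\LL$. Finally $v=(1-p)v+pv\in\cM+\LL$.
\end{proof}

\subsection{The index pairing}
With $v$ and $b$ as in the Lemma we have $v[\D,v^*]=-b$, and
\begin{equation}\label{eq:diff}
vPv^*-vv^*P=p\big(1_{[0,\infty)}(\D-b)-1_{[0,\infty)}(\D)\big).
\end{equation}
Both projections on the left lie in $\cM$ and commute. Their difference is $K_+-K_-$, and $K_\pm$ are $\phi_\D$-finite. They therefore form a Fredholm pair, and the semifinite spectral flow \cite[Section 6]{BCPRSW} is
$$sf_{\phi_\D}(vv^*\D,v\D v^*)=\phi_\D(K_+)-\phi_\D(K_-).$$
The trace $\phi_\D$ need not be semifinite on all of $\cM$. It is semifinite on $p\cM p$, where the whole flow takes place.

\begin{thm}\label{thm:mod}
The map $v\mapsto sf_{\phi_\D}(vv^*\D,v\D v^*)$ defines a homomorphism $K_1(A,\s)\to\R$, and
$$sf_{\phi_\D}(vv^*\D,v\D v^*)=\widehat{sf(w_v,h_v)}(\beta).$$
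For the dual triple this number equals $\phi(v[\D,v^*])$.
\end{thm}

\begin{proof}
The map is additive and vanishes on invariant $v$. A continuous path of modular partial isometries gives a norm continuous path of pairs of projections in $\cM$ with $\phi_\D$-compact difference. The index is constant along such a path.

The operator $w_v[P,w_v^*]$ is $v[P,v^*]$ placed in the upper left corner, where $\D+h_v=\D$. So $sf(w_v,h_v)(I)=\Tr(1_I(\D)(K_+-K_-))$. Integrating $e^{-\beta x}$ gives the stated formula.

In the dual triple, \eqref{eq:dual} and $p\in\LL$ give $\phi(p)<\infty$. Equation \eqref{eq:dual} also shows that the joint distribution of $(b,\D)$ under $\phi_\D(p\,\cdot\,)$ is the product of the distribution of $b$ under $\phi(p\,\cdot\,)$ with Lebesgue measure. Since $\int(1_{[y,\infty)}-1_{[0,\infty)})\,dx=-y$, the value of $\phi_\D$ on \eqref{eq:diff} is $-\phi(b)$.
\end{proof}

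Proposition \ref{prop:sf} and Theorem \ref{thm:mod} prove Theorem \ref{thm:B}.

The expression $\phi(u[\D,u^*])$ makes sense for every differentiable unitary, and is a relative entropy up to the factor $\beta$ (compare \cite{CPR2}). The next result shows that it is not deformation invariant at any non-modular unitary. The computation is familiar from the theory of passive states \cite{PW}.

\begin{prop}\label{prop:critical}
Let $A$ be unital, $\phi$ a state and $\beta\ne0$. A unitary $u$ in the domain of the generator of $\s$ is modular if and only if, for every self-adjoint $x\in\A$, the path $u_\epsilon=e^{i\epsilon x}u$ satisfies
$$\frac{d}{d\epsilon}\Big|_{\epsilon=0}\phi(u_\epsilon[\D,u_\epsilon^*])=0 .$$
\end{prop}

\begin{proof}
Put $c=u[\D,u^*]$. The derivative is $i\phi([x,c])-i\phi([\D,x])=i\phi([x,c])$. It vanishes for all $x$ exactly when $c$ is in the centralizer of $\phi$, that is, when $c\in F$. If $u$ is modular then $c\in F$ by Lemma \ref{lem:mod}. If $c\in F$, then $[\D,u]=-cu$ integrates to $\s_t(u)=e^{-itc}u$, and so $u$ is modular.
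\end{proof}

\section{The residue formula}\label{sec:res}

\subsection{A family of twisted cyclic cocycles}
Fix an admissible triple. For $z\in\C$ put $\theta=\s_{-iz}$, and write $\Tr_z(T)=\Tr(e^{-z\D}T)$ when $T\in\LL$ has finitely many nonzero blocks. Define
$$\psi_z(a_0,a_1)=\Tr_z(a_0[P,a_1]),\qquad a_0,a_1\in\cM+\LL .$$

\begin{lemma}\label{lem:cocycle}
The functional $\psi_z$ is a $\theta$-twisted cyclic cocycle in the sense of \cite{KMT}. It vanishes if either argument is in $\cM$. For every summable cycle,
$$\widehat{sf(v,h)}(z)=\psi_z(e^{-zh}v,v^*).$$
\end{lemma}

\begin{proof}
We have $\Tr_z(Ta)=\Tr_z(\theta(a)T)$ for $a\in\B$. Also $\Tr_z([P,a])=0$ for $a\in\cM+\LL$, because $[P,a]$ is off-diagonal with respect to $P$. Hence
\begin{gather*}
\psi_z(a_0,a_1)+\psi_z(\theta(a_1),a_0)=\Tr_z([P,a_0a_1])=0,\\
(b^\theta\psi_z)(a_0,a_1,a_2)=\Tr_z\big(\theta(a_2)a_0[P,a_1]-a_0[P,a_1]a_2\big)=0 .
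\end{gather*}
For $f\in\cM$ we have $\psi_z(a,f)=0$ and $\psi_z(f,a)=\Tr_z([P,fa])=0$. The last claim is \eqref{eq:trace}.
\end{proof}

\subsection{Existence of the residue}
Now let $\Re(z)=\beta$. For $T\in\LL$ and a Borel function $g$ with $\sum_n\sup_{[n,n+1)}|g|<\infty$, the series
$$\Tr_z(Tg(\D)):=\sum_n\Tr_z(E_nTg(\D)E_n)$$
converges absolutely. For $z=\beta$ this is what is meant by $\phi_\D(Tg(\D))$. For $a_0,a_1\in\LL$ and $\Re(r)>1$ put
\begin{align*}
\psi_z^r(a_0,a_1)&=\Tr_z\big(a_0[\D,a_1](1+\D^2)^{-r}\big)\\
&\quad+\frac12\int_1^\infty\Tr_z\big((\theta(a_1)a_0-a_0a_1)\D(1+s\D^2)^{-r}\big)s^{-1/2}ds,\\
\kappa_z(a_0,a_1)&=\Tr\big((\theta(a_1)a_0-a_0a_1)1_{\{0\}}(\D)\big).
\end{align*}
Thus $\psi^r_\beta=\psi^r$. The convergence of the integral is checked in the next proof.

If one argument is in $\cM$ and the other in $\LL$, these formulae still make sense. They give zero, by the trace property applied in each diagonal block. We may therefore extend $\psi_z^r$ and $\kappa_z$ to $\cM+\LL$ by discarding the $\cM$-components. The extension is given by the displayed formulae whenever the two $\cM$-components commute, in particular on $\A^\sim$.

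We need the function
$$C_r=\int_\R(1+x^2)^{-r}dx=\frac{\sqrt\pi\,\Gamma(r-1/2)}{\Gamma(r)} .$$
Its only singularity in $\Re(r)>0$ is a simple pole at $1/2$ with residue $1$.

\begin{thm}\label{thm:res}
For every admissible triple, all $a_0,a_1\in\cM+\LL$ and $\Re(z)=\beta$, the difference
$$\psi_z^r(a_0,a_1)-C_r\Big(\psi_z(a_0,a_1)-\frac12\kappa_z(a_0,a_1)\Big)$$
extends holomorphically to $\Re(r)>0$.
\end{thm}

\begin{proof}
We may assume $a_0,a_1\in\LL$. Since $\|T\|_2^2\le\|T\|\,\|T\|_1$, the blocks $E_ma_iE_n$ lie in $L^2(\cn,\Tr)$. Left and right multiplication by $\D$ are commuting self-adjoint operators on this space. Their joint spectral measure gives a complex measure $\mu$ on the bounded Borel subsets of $\R^2$ with
$$\mu(I\times J)=\Tr\big(1_I(\D)a_01_J(\D)a_1\big).$$
It is supported in a band $|x-y|\le R$. Its variation on $[m,m+1)\times[n,n+1)$ is at most $\|E_ma_0E_n\|_2\|E_na_1E_m\|_2=O(e^{\beta m})$. Thus $d\nu=e^{-zx}d\mu$ satisfies
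\begin{equation}\label{eq:unif}
\sup_m|\nu|\big([m,m+1)\times\R\big)<\infty .
\end{equation}

Computing block by block, and using $e^{-z\D}\theta(a_1)=a_1e^{-z\D}$, we find for $g$ as above
\begin{align*}
\Tr_z\big(a_0[\D,a_1]g(\D)\big)&=\int(y-x)g(x)\,d\nu,\\
\Tr_z\big((\theta(a_1)a_0-a_0a_1)g(\D)\big)&=\int\big(g(y)-g(x)\big)\,d\nu,\\
\psi_z(a_0,a_1)&=\int\big(1_{[0,\infty)}(y)-1_{[0,\infty)}(x)\big)\,d\nu .
\end{align*}

Put $g_r(x)=(1+x^2)^{-r}$ and $\sgn(0)=0$. The substitution $t=|x|s^{1/2}$ gives
$$H_r(x):=\frac12\int_1^\infty x(1+sx^2)^{-r}s^{-1/2}ds=\frac{C_r}2\sgn(x)-\int_0^xg_r(t)\,dt .$$
The integral of the absolute value is $|H_{\Re(r)}(x)|=O((1+|x|)^{1-2\Re(r)})$. So for $\Re(r)>1$ the bound \eqref{eq:unif} justifies Fubini's theorem, and
\begin{align}
\psi_z^r(a_0,a_1)&=\int\big((y-x)g_r(x)+H_r(y)-H_r(x)\big)\,d\nu\nonumber\\
&=\frac{C_r}2\int(\sgn y-\sgn x)\,d\nu+\int\Big(\int_x^y\big(g_r(x)-g_r(t)\big)dt\Big)d\nu .\label{eq:split}
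\end{align}

We have $\frac12\sgn=1_{[0,\infty)}-\frac12-\frac12 1_{\{0\}}$, so the first term of \eqref{eq:split} is $C_r(\psi_z-\frac12\kappa_z)(a_0,a_1)$. In the second term the inner integral is entire in $r$. By the bound on $g_r'$, on the band it is $O((1+|x|)^{-2\Re(r)-1})$, locally uniformly in $r$. By \eqref{eq:unif} the second term is therefore holomorphic for $\Re(r)>0$.
\end{proof}

Thus the eta term cancels the contribution of the zeta term at infinity, however irregular that contribution is. Combining the Theorem with Lemma \ref{lem:cocycle} gives the index formula.

\begin{cor}\label{cor:index}
For every summable cycle and every $z$ with $\Re(z)=\beta$,
$$\widehat{sf(v,h)}(z)=\Res_{r=1/2}\psi_z^r(e^{-zh}v,v^*)+\frac12\kappa_z(e^{-zh}v,v^*).$$
These values determine the measure $sf(v,h)$.
\end{cor}

For $v=e+a$ as in Proposition \ref{prop:sf}(iii), the $\cM$-components of $e^{-zh}v$ and $v^*$ commute, and $\theta(v^*)=e^{-zh}v^*e^{zh}$. So the function whose residue is taken is
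\begin{multline}\label{eq:explicit}
\Tr_z\big(e^{-zh}v[\D,v^*](1+\D^2)^{-r}\big)\\
+\frac12\int_1^\infty\Tr_z\big(e^{-zh}(v^*v-vv^*)\D(1+s\D^2)^{-r}\big)s^{-1/2}ds .
\end{multline}

\begin{proof}[Proof of Theorem \ref{thm:C}(i),(ii)]
For the dual triple $\kappa_z=0$, because $\ker\D=0$. For the GNS triple and $a_0,a_1\in\A$, the KMS condition gives
$$\kappa_\beta(a_0,a_1)=\phi(\s_{-i\beta}(a_1)a_0-a_0a_1)=0 .$$
Now (i) follows from Theorem \ref{thm:res} and Lemma \ref{lem:cocycle}, with $\psi=\psi_\beta$.

The first claim of (ii) follows from Lemma \ref{lem:rep}, from \cite[Lemma 3.6]{CNNR} and from Lemma \ref{lem:cocycle}. For modular $v$ we have $e^{-\beta h_v}w_v=w_v$. So Theorem \ref{thm:mod} and Lemma \ref{lem:cocycle} give
$$sf_{\phi_\D}(vv^*\D,v\D v^*)=\psi_\beta(w_v,w_v^*)=\psi_\beta(v,v^*).$$
This is again the residue of $\psi^r(v,v^*)$. Indeed, for a circle action $pv$ is a matrix over $\A$, since it has compact spectrum and $\phi(p)<\infty$; so $\kappa_\beta(v,v^*)=0$ in the GNS triple too.
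\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By \eqref{eq:dual} and linearity, $\phi_\D(ag(\D))=\phi(a)\int g$ for $a\in\A$. The function $x(1+sx^2)^{-r}$ is odd, so the integrand of the eta term vanishes and
$$\psi^r(a_0,a_1)=C_r\,\phi(a_0[\D,a_1]).$$
For $v$ as in Lemma \ref{lem:rep}, both $e^{-\beta h}v[\D,v^*]$ and $e^{-\beta h}(v^*v-vv^*)$ are matrices over $\A$. Hence at $z=\beta$ the expression \eqref{eq:explicit} equals $C_r\,\phi(e^{-\beta h}v[\D,v^*])$, and Corollary \ref{cor:index} applies. The formula for modular $v$ is part of Theorem \ref{thm:mod}.
\end{proof}

\section{Examples}\label{sec:ex}

The first example is nonperiodic. The second and third prove Theorems \ref{thm:A}(iii) and \ref{thm:C}(iii). The last shows that $K$-theory classes carry information which modular partial isometries miss.

{\bf Example 1: generalized gauge actions.} Let $S_1,\dots,S_d$ generate the Cuntz algebra $\mathcal O_d$. Let $U$ be a strictly positive H\"older continuous function in the diagonal subalgebra $C(\{1,\dots,d\}^{\mathbb N})$. The flow $\s_t(S_j)=e^{itU}S_j$ fixes the diagonal and has a unique KMS state $\phi$ \cite{Ex}. The row $v=(S_1,\dots,S_d)$ is a modular partial isometry with $b=U$. In the dual triple
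$$sf_{\phi_\D}(vv^*\D,v\D v^*)=-\phi(U).$$
If $U$ is not locally constant, the orbit of $v$ is not relatively compact. So the flow does not factor through an action of any compact group.

For $U=\sum_j\lambda_jS_jS_j^*$ we have $\phi(S_jS_j^*)=p_j:=e^{-\beta\lambda_j}$, where $\sum_jp_j=1$. The cycle associated with $S_j$ has equivariant spectral flow $-p_je^{\beta x}1_{[0,\lambda_j)}(x)\,dx$, and its modular index is $-\lambda_jp_j$. The index of $v$ is $\beta^{-1}\sum_jp_j\log p_j$, which is $-\beta^{-1}$ times the entropy of $(p_j)$. When all $\lambda_j=1$ we recover the value $-1/d$ for $S_j$ found in \cite{CNNR}.

{\bf Example 2: failure of the SSA.} Index the matrix units of $\Mat_3(\C)$ by $0,1,2$, and fix $0<c<1$. Let $A$ consist of the functions in $C([0,1],\Mat_3(\C))$ which commute with $e_{11}$ on $[0,c]$. With $H=\diag(0,1,2)$ put
$$\s_t=\Ad e^{itH},\qquad \phi(a)=\int_0^1\tr(e^{-\beta H}a(x))\,dx .$$
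Then $F=C([0,1])^3$, and $\tau_*(K_0(F))=\Z+\Z e^{-\beta}+\Z e^{-2\beta}$ is countable.

Consider $v=e_{20}\in A_2$. We have $\Tr_\phi(e_{22}\Phi_0)=e^{-2\beta}$. The projection $e_{22}\Phi_1$ is the increasing limit of the endomorphisms $\Theta_{ge_{21},ge_{21}}$, where $g\in C_0((c,1])$ increases to $1$ on $(c,1]$. So its trace is $(1-c)e^{-\beta}$. By \eqref{eq:diff}, in the GNS triple
$$sf([w_v])=-e^{-2\beta}-(1-c)e^{-\beta}\chi .$$
For all but countably many $c$ the second coefficient is not in $\tau_*(K_0(F))$. The modular index of $v$ is $-(2-c)e^{-2\beta}$ in the GNS triple and $-2e^{-2\beta}$ in the dual triple.

{\bf Example 3: irregular spectral subspaces.} Choose a set $\Lambda\ni0,1$ of nonnegative integers without Dirichlet density. That is, with $Z(\epsilon)=\sum_{0<j\in\Lambda}j^{-1-\epsilon}$, the function $\epsilon Z(\epsilon)$ has no limit as $\epsilon\downarrow0$. One can take $\{0,1\}$ together with the integers in the intervals $[N_{2i},N_{2i+1})$, where $\log N_{i+1}/\log N_i\to\infty$.

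Let $A$ be the compact operators on $\ell^2(\Lambda)$. Put $He_j=je_j$, $\s_t=\Ad e^{itH}$ and $\phi=\tr(e^{-\beta H}\,\cdot\,)$, with $\beta>0$. Then $F=c_0(\Lambda)$, so the SSA holds. In the GNS triple $e_{11}\Phi_{1-j}=\Theta_{e_{1j},e_{1j}}$ for $j\in\Lambda$, and the other projections $e_{11}\Phi_n$ vanish. Hence $\phi_\D(e_{11}\Phi_{1-j})=e^{-\beta}1_\Lambda(j)$.

For $v=e_{10}$ the first term of $\psi^r(v,v^*)$ is
$$-e^{-\beta}\sum_{j\in\Lambda}(1+(j-1)^2)^{-r}.$$
Its product with $r-1/2$ has no limit as $r\downarrow1/2$. By Theorem \ref{thm:res} the same is then true of the eta term, while the sum of the two terms has residue $-e^{-\beta}$.

The measure $\nu$ in \eqref{eq:split} has mass $e^{-\beta}$ at each point $(1-j,-j)$, $j\in\Lambda$. By Taylor's formula, the second term of \eqref{eq:split} is $-e^{-\beta}rZ(2r)$ plus a function holomorphic for $\Re(r)>-1/2$. If $\psi^r(v,v^*)$ were meromorphic near $0$, so would be $Z$. As $0\le Z(\epsilon)\le\zeta(1+\epsilon)$, its pole would be at most simple, and $\Lambda$ would have a Dirichlet density. This is a contradiction.

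{\bf Example 4: no modular partial isometries.} Let $B$ consist of the functions in $C_0([0,\infty),\Mat_2(\C))$ which are diagonal at $0$. It has the faithful trace
$$\tau_B(f)=f(0)_{11}+\int_0^\infty e^{-t}\tr f(t)\,dt .$$
There is $x\in K_0(B)$ whose value at $0$ is the difference of the two minimal diagonal projections, and $(\tau_B)_*(x)=1$. Put $A=B\otimes\Mat_2(\C)$, now indexing matrix units by $0,1$. With $H=\diag(0,1)$ let
$$\s_t=\mathrm{id}\otimes\Ad e^{itH},\qquad \phi=\tau_B\otimes\tr(e^{-\beta H}\,\cdot\,).$$

Matrix algebras over $A$ contain no nonzero projections, so they contain no nonzero homogeneous partial isometries. By \cite[Lemma 4.4]{CNNR} every modular partial isometry is invariant, and $K_1(A,\s)=0$.

On the other hand, the class $x\otimes([e_{00}]\chi-[e_{11}])\in K_0^\T(F)$ vanishes in $K_0^\T(A)$, because of the partial isometry $e_{10}$. By exactness it equals $[v^*v]-[vv^*]$ for some $[v]\in K_0^\T(M)$. Formula \eqref{eq:bdry} in the GNS triple gives
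$$sf_0(v)=-\tau_*(x\otimes[e_{11}])=-e^{-\beta}\ne0 .$$
This class is computed by Corollary \ref{cor:index}, although it is not a combination of classes of modular partial isometries.

\end{document}
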